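\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{titlepage}
\begin{center}
{\Large\bf Testing the Linear Evolution in $eA$ Processes}\\[5.0ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\large\bf Abstract:}
We study which properties of the logarithmic $Q^2$ slope of $F_2^A$ can be imitated by a change of the nuclear parton distributions. We show that the $A$ dependence of its turn over, long regarded as a signature of saturation, can be imitated: at high energy the linear DGLAP evolution places the turn over at any prescribed virtuality. We then derive two lower bounds on the rate at which the gluon-induced slope grows with $1/x$. They follow from the complete leading order DGLAP equations, contain only measurable quantities, and hold for every non-negative quark input and every gluon input that does not decrease towards small $x$. One of them gives a minimal rate for the growth with energy of the height of the turn over, the same for all nuclei. The Glauber-Mueller slope violates it at large density. With geometric scaling and a saturation exponent up to $0.3$, this slope violates the other bound already at a turn over located at $5$ or $6.5\,GeV^2$. We conclude that the energy dependence of the maximum provides a test of the linear evolution which its position alone does not.

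\end{titlepage}

\section{Introduction}

Deep inelastic scattering off nuclei will be measured at small values of the Bjorken variable $x$ at the Electron-Ion Collider, and possibly at the LHeC \cite{eic}. A central aim of these experiments is to find where the linear DGLAP evolution \cite{dglap} gives way to gluon saturation. The suppression of $F_2^A/A$ with respect to the nucleon structure function does not answer this question, since shadowing also occurs at leading twist \cite{fgs} and can be put into the input of the linear equations. What is needed is a property of the data that a change of this input cannot reproduce.

Gay Ducati and Gon\c{c}alves \cite{gdg} proposed such a property. They followed the slope $\partial F_2^A/\partial\ln Q^2$ along the line $x=Q^2/W^2$, with $W=150\,GeV$. In the Glauber-Mueller (GM) approach \cite{gm} they found a maximum, or turn over, at $Q^2=1.1$, $5.0$ and $6.5\,GeV^2$ for $A=1$, $40$ and $197$, while DGLAP evolution without nuclear effects gave a position independent of $A$. They conjectured that no modification of the parton parameterizations could imitate this displacement. The analysis was extended to other energies in \cite{vic}, and the same signature was advocated more recently in \cite{bg}. For the proton, Gotsman {\it et al.} \cite{gflmn} showed by examples that the existence of a turn over does not require saturation, and noted that its position depends on the input.

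Other comparisons of the linear and nonlinear dynamics have been made since. Geometric scaling \cite{gs} was found to be approximately preserved \cite{ks}, and even generated \cite{cf}, by DGLAP evolution. Armesto {\it et al.} \cite{almpt} matched an ensemble of fitted parton distributions to a saturation model along a line in the $(x,Q^2)$ plane, and computed numerically the differences away from that line. The parton distributions can also be eliminated by evolving a basis of structure functions \cite{phys}, which must then be known at all larger values of $x$. Recently, positivity was used to bound the speed at which the momentum distribution as a whole evolves \cite{bp}. To our knowledge, no inequality is available that the slope must obey at a given $x$, whatever the parameterization, and that saturation violates.

In this Letter we show that the conjecture of \cite{gdg} fails at high energies, and we derive two such inequalities, Eqs. (\ref{first}) and (\ref{second}) below. It has long been known that the linear evolution makes a flat input steep at asymptotically small $x$ and large $Q^2$ \cite{das}. Our inequalities turn this tendency into bounds valid at finite $x$ and $Q^2$, with the full splitting functions, quark-gluon mixing and the running coupling.

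Let us begin with the evolution equations, at leading order and with $n_f$ massless flavors. We use the variables
\begin{equation}
Y=\ln\frac1x\,,\qquad L=\ln\frac{Q^2}{\Lambda^2}\,,\qquad t=\frac{2}{\beta_0}\ln\frac{L}{L_0}\,,
\end{equation}
where $\beta_0=11-2n_f/3$, $\alpha_s=4\pi/(\beta_0L)$ and $L_0$ corresponds to the input scale $Q_0^2$. A prime denotes $\partial/\partial Y$. The distributions vanish for $Y<0$, and $(k*f)(Y)=\int_0^\infty du\,k(u)f(Y-u)$. The nuclear gluon and singlet distributions, $G=xg$ and $\Sigma=\sum_f x(q_f+\bar q_f)$, satisfy \cite{dglap}
\begin{equation}
\partial_t\Sigma=K_{qq}\Sigma+n_f\,p*G\,,\qquad \partial_tG=k_{gq}*\Sigma+K_{gg}G\,.
\label{evol}
\end{equation}
With $z=e^{-u}$, the real emission kernels are
\begin{align}
p&=z\,[z^2+(1-z)^2]\,, & k_{gq}&=\tfrac43\,[1+(1-z)^2]\,,\nonumber\\
k_{qq}&=\frac43\,\frac{z(1+z^2)}{1-z}\,, & k_{gg}&=6\,\frac{(1-z+z^2)^2}{1-z}\,,
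\end{align}
and $K_{qq}$, $K_{gg}$ are the convolutions with $k_{qq}$, $k_{gg}$ completed by the virtual terms. On functions proportional to $e^{\omega Y}$ the evolution operator $K$ of (\ref{evol}) acts as the matrix $\gamma(\omega)$ with elements
\begin{align}
\gamma_{qq}&=\frac43\left[\frac32+\frac1{(\omega+1)(\omega+2)}-2S_1(\omega+1)\right],\nonumber\\
\gamma_{qg}&=\frac{n_f\,(\omega^2+3\omega+4)}{(\omega+1)(\omega+2)(\omega+3)}\,,\qquad
\gamma_{gq}=\frac43\,\frac{\omega^2+3\omega+4}{\omega(\omega+1)(\omega+2)}\,,\label{anom}\\
\gamma_{gg}&=6\left[\frac1{\omega(\omega+1)}+\frac1{(\omega+2)(\omega+3)}-S_1(\omega+1)\right]+\frac{\beta_0}2\,,\nonumber
\end{align}
where $S_1$ is the harmonic sum.

The slope contains a quark term, which is fixed by the measured $F_2^A$ and can be subtracted \cite{bdm}. We therefore consider the gluon-induced slope
\begin{equation}
{\cal S}\equiv\frac{\partial F_2^A}{\partial\ln Q^2}-\frac{\alpha_s}{2\pi}K_{qq}F_2^A=\frac{\alpha_s}{2\pi}\,{\cal G}\,,\qquad {\cal G}=\epsilon\;p*G\,,
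\label{slope}
\end{equation}
with $\epsilon=\sum_fe_f^2$. The subtracted term is the one usually neglected at small $x$. Our results concern the two exponents
\begin{equation}
\lambda=\frac{\partial\ln{\cal S}}{\partial\ln(1/x)}\bigg|_{Q^2}\,,\qquad
\eta=\frac{\partial\ln{\cal S}}{\partial\ln Q^2}\bigg|_{x}\,.
\end{equation}
Along the line $x=Q^2/W^2$ we have $d\ln{\cal S}/d\ln Q^2=\eta-\lambda$. At the turn over, $Q^2=Q_*^2$, the two exponents thus have a common value $\lambda_*$. Since the displacement of a maximum does not change its height to first order, this value is
\begin{equation}
\lambda_*=\frac{d\ln{\cal S}_{max}}{d\ln W^2}\,.
\label{height}
\end{equation}

We shall use the probabilistic reading of the evolution, familiar from the proofs that it preserves positivity \cite{kin}, with a particular separation of the soft emissions. For a density $\nu(u)\ge0$ let
\begin{equation}
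{\cal D}[\nu]f(Y)=\int_0^\infty du\,\nu(u)\,[f(Y-u)-f(Y)]\,.
\end{equation}
This operator generates independent jumps in $Y$ with rate $\nu$. Hence, for $\tau\ge0$,
\begin{equation}
e^{\tau{\cal D}[\nu]}f(Y)=\langle f(Y-X)\rangle\,,\qquad
\langle e^X\rangle=\exp\left[\tau\int du\,\nu(u)(e^u-1)\right],
\label{jump}
\end{equation}
where the average is over the total jump $X\ge0$.

The derivative $dk_{gg}/dz$ has the sign of $-3z^2+5z-1$. The gluon kernel therefore has a single minimum, at $z_0=e^{-u_0}=(5-\sqrt{13})/6$, where its value is
\begin{equation}
c=k_{gg}(u_0)=5.277\,.
\end{equation}
We set $J_{gg}(u)=c$ for $u<u_0$ and $J_{gg}(u)=k_{gg}(u)$ for $u\ge u_0$. Then $J_{gg}$ is non-decreasing, and $\nu_g=k_{gg}-J_{gg}$ is non-negative and vanishes for $u>u_0$. We can write
\begin{equation}
K_{gg}=D_g+J_{gg}*{}\,,\qquad D_g={\cal D}[\nu_g]-a\,.
\end{equation}
The constant $a$ follows from the expansion $\gamma_{gg}=6/\omega-11/2-n_f/3+O(\omega)$:
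\begin{align}
a&=\frac{11}2+\frac{n_f}3+(c-6)u_0-6\left[\ln(1-z_0)+2z_0-\frac{z_0^2}2+\frac{z_0^3}3\right]\nonumber\\
&=3.379+\frac{n_f}3\,.
\end{align}
We also need
\begin{equation}
b=\int du\,\nu_g(u)(e^u-1)=\int_{z_0}^1\frac{dz}{z^2}\left[6(1-z+z^2)^2-c(1-z)\right]=2.694\,.
\end{equation}

For the quarks we take $\nu_q=k_{qq}$ for $z>4/5$ and $\nu_q=0$ otherwise, and define $D_q={\cal D}[\nu_q]-a$ with the same $a$. For $z>4/5$ we have $(1-z)\nu_g\ge6(0.84)^2-c/5>8/3\ge(1-z)k_{qq}$, so that
\begin{equation}
0\le\nu_q\le\nu_g\,.
\label{order}
\end{equation}
The remainder $K_{qq}-D_q$ is the convolution with $J_{qq}=k_{qq}-\nu_q+(a-m)\delta(u)$, where $m=\int du\,(k_{qq}-\nu_q)=\frac43(2\ln5-1.12)=2.80<a$. With $J_{qg}=n_fp$ and $J_{gq}=k_{gq}$ we have obtained the exact decomposition
\begin{equation}
K={\rm diag}(D_q,D_g)+J*{}\,,
\label{split}
\end{equation}
in which all four elements of $J$ are non-negative measures, finite on bounded intervals of $u$. In particular, $e^{tK}$ is a convolution with non-negative measures.

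We can now examine the position of the turn over. Let $\gamma_+(\omega)$ be the larger eigenvalue of (\ref{anom}) and $v$ its eigenvector, which has positive components. For $0<\omega<1$ we have $\gamma_+>0$. Following the known power-like solutions \cite{ly}, we choose the input $(\Sigma,G)=v\,x^{-\omega}$ for $x$ below some $x_0$, with a flavor symmetric sea. For $x>x_0$ we take any non-negative continuation which is Lipschitz continuous and vanishes at $x=1$. This continuation and the normalization of $v$ can be used to satisfy the sum rules.

On the whole $Y$ axis this input equals $ve^{\omega Y}+r(Y)$, where $r$ vanishes for $x<x_0$. For any $0<\omega_1<\omega$ both $|r|$ and $|r'|$ are bounded by a constant times $e^{\omega_1Y}$, and so is $|Kr|$. The positivity of $e^{tK}$ gives a bound of the same form for $e^{tK}r$ and for its $t$ derivative $e^{tK}Kr$, uniformly for bounded $t$. The non-singlet part of $F_2^A$ is bounded in the same way, while the first term of the input evolves into $ve^{\omega Y+\gamma_+t}$. Along the line $x=Q^2/W^2$ we thus have
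\begin{equation}
\frac{\partial F_2^A}{\partial\ln Q^2}={\rm const}\times W^{2\omega}\,L^{2\gamma_+/\beta_0-1}\,e^{-\omega L}\left[1+O\!\left(W^{-2(\omega-\omega_1)}\right)\right],
\label{power}
\end{equation}
uniformly in any fixed range of $Q^2\ge Q_0^2$. The same form holds for ${\cal S}$. The leading term has a single maximum, at
\begin{equation}
\ln\frac{Q_*^2}{\Lambda^2}=\frac1\omega\left[\frac{2\gamma_+(\omega)}{\beta_0}-1\right].
\label{position}
\end{equation}
By uniform convergence, the maximum of the slope in any fixed range containing $Q_*^2$ tends to this point as $W\to\infty$. The right-hand side of (\ref{position}) is continuous, diverges as $\omega\to0$ and is negative at $\omega=1$. Therefore {\it at high energy the linear evolution places the turn over arbitrarily close to any prescribed $Q_*^2>Q_0^2$, independently for each nucleus.}

The nuclear effect required for this is small. In table \ref{tab1} we give the exponents for which (\ref{position}) yields the three positions found in \cite{gdg}. They correspond to an input ratio $G^A/(AG^N)$ proportional to $x^{0.038}$ for $A=40$ and to $x^{0.043}$ for $A=197$. This is a leading twist shadowing which deepens by less than $10\%$ per decade of $x$. These numbers refer to the high energy limit, and we have not evaluated the correction in (\ref{power}) at $W=150\,GeV$.

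Let us now derive what the linear evolution cannot do. We denote by ${\cal C}$ the class of functions $f(Y)=\int_0^Yf'$, vanishing for $Y\le0$, such that
\begin{equation}
0\le f'(Y-u)\le2e^uf'(Y)\qquad\mbox{for all }Y\mbox{ and all }u\ge0\,.
\label{cone}
\end{equation}
The condition is linear and invariant under translations. It is therefore preserved by sums and by convolution with any non-negative measure on $u\ge0$. Since $z/2\le p\le z$, the function $p*\theta$, where $\theta$ is the step function, belongs to ${\cal C}$. A non-negative and non-decreasing function $h$ is a positive superposition of steps, so $p*h$ belongs to ${\cal C}$ as well.

Our only assumption on the input is
\begin{equation}
\Sigma(\cdot\,,Q_0^2)\ge0\qquad\mbox{and}\qquad{\cal S}(\cdot\,,Q_0^2)\in{\cal C}\,.
\label{hyp}
\end{equation}
The second condition refers to an observable. It holds whenever $xg(x,Q_0^2)$ is non-negative and does not decrease towards small $x$, which includes a completely flat, saturated input. No functional form, normalization or relation to the nucleon is assumed.

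Integrating (\ref{cone}) we obtain $0\le f(Y)-f(Y-u)\le2(e^u-1)f'(Y)$. Together with (\ref{jump}) this gives, for $f\in{\cal C}$ and any density $0\le\nu\le\nu_g$,
\begin{equation}
-2bf'\le{\cal D}[\nu]f\le0\,,\qquad e^{\tau{\cal D}[\nu]}f\ge f-2(e^{b\tau}-1)f'\,.
\label{soft}
\end{equation}
The effect of the soft emissions is thus controlled by the derivative at a single point.

Next we expand the solution of (\ref{evol}) in powers of $J$. A term with $N$ vertices is labeled by a sequence of parton types $i_0,\dots,i_N=g$ and by the fractions of $t$ spent in each of the $N+1$ intervals. Let $\xi$ be the total fraction spent as a quark, and let $\Delta=D_g-D_q={\cal D}[\nu_g-\nu_q]$. All the operators are convolutions and commute, so that
\begin{equation}
{\cal G}(t)=\sum T(t)\,,\qquad T(t)=t^N\,e^{t(D_g-\xi\Delta)}\,J_{i_Ni_{N-1}}*\cdots*J_{i_1i_0}*V_{i_0}\,,
\label{dyson}
\end{equation}
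where $V_g={\cal G}(0)$ and $V_q=\epsilon\,p*\Sigma(0)$. The sum includes the integral over the fractions, whose volume is $1/N!$, and it converges for bounded $Y$ and $t$.

Every $T$ belongs to ${\cal C}$. Indeed, the exponential in (\ref{dyson}) is a positive convolution by (\ref{order}). If $i_0=g$, then $T$ is a positive convolution of ${\cal G}(0)$. If $i_0=q$, the chain contains the kernel $k_{gq}$, which is non-decreasing in $u$, and $T$ is a positive convolution of $p*k_{gq}\in{\cal C}$. Consequently ${\cal G}(t)\in{\cal C}$ for all $t$. The same expansion, with $i_N=q$, shows that $p*\Sigma(t)\ge0$.

The gluon equation in (\ref{evol}) can be written in the integral form
\begin{equation}
{\cal G}(t)=e^{tD_g}{\cal G}(0)+\int_0^tdt_1\,e^{(t-t_1)D_g}\left[J_{gg}*{\cal G}(t_1)+\epsilon\,k_{gq}*p*\Sigma(t_1)\right].
\label{duhamel}
\end{equation}
We differentiate it with respect to $Y$. The first term and the quark term are non-decreasing in $Y$. In the remaining one we have $(J_{gg}*{\cal G})'=J_{gg}*{\cal G}'\ge c\,{\cal G}$, because $J_{gg}\ge c$ and ${\cal G}'\ge0$. Hence
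\begin{equation}
{\cal G}'(t)\ge c\int_0^tdt_1\,e^{(t-t_1)D_g}{\cal G}(t_1)\,.
\label{master}
\end{equation}
We apply (\ref{soft}) to the integrand and use ${\cal G}(t_1)\,dt_1={\cal S}(L_1)\,dL_1$. This gives our first bound: {\it for every input satisfying (\ref{hyp}), and wherever ${\cal S}>0$,}
\begin{align}
\lambda(L)\ \ge\ &\frac{2c}{\beta_0L}\int_{L_0}^LdL_1\left(\frac{L_1}{L}\right)^{2a/\beta_0}\frac{{\cal S}(L_1)}{{\cal S}(L)}\nonumber\\
&\times\left\{1-2\left[\left(\frac{L}{L_1}\right)^{2b/\beta_0}-1\right]\lambda(L_1)\right\},
\label{first}
\end{align}
{\it where all quantities are taken at the same $x$.}

The virtualities below $Q^2$ can be eliminated as well. From (\ref{dyson}) and (\ref{soft}) we have, for each term,
\begin{align}
e^{(t-t_1)D_g}T(t_1)&=\left(\frac{t_1}t\right)^Ne^{(t-t_1)\xi\Delta}\,T(t)\nonumber\\
&\ge\left(\frac{t_1}t\right)^N\left[T(t)-2(e^{b(t-t_1)}-1)\,T'(t)\right].
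\end{align}
For $N=0$ we have $\xi=0$ and the subtraction is not needed. For $N\ge1$ we may replace $(t_1/t)^N$ by $t_1/t$ in the subtracted term. Inserting this in (\ref{master}) and using $\sum T'={\cal G}'$, we find
\begin{equation}
(1+\rho)\,{\cal G}'\ge c\,t\sum\frac{T}{N+1}\ge\frac{c\,t\,{\cal G}}{\bar N+1}\,,
\label{jensen}
\end{equation}
where $\bar N=\sum NT/{\cal G}$ is the mean number of vertices. The last step is Jensen's inequality, and
\begin{equation}
\rho(t)=2c\int_0^tdt_1\,\frac{t_1}t\,(e^{b(t-t_1)}-1)=\frac{2c}{b^2t}\left(e^{bt}-1-bt-\frac{b^2t^2}2\right).
\end{equation}
On the other hand, $\bar N$ is limited by the observed growth with $Q^2$. Differentiating (\ref{dyson}) and using the first relation in (\ref{soft}) for $D_g$ and for $\Delta$, we get
\begin{equation}
t\,\partial_tT=NT+t(D_g-\xi\Delta)T\ge(N-at)\,T-2bt\,T'\,.
\end{equation}
The sum over all terms gives $\bar N\le t\,(\partial_t\ln{\cal G}+a+2b\lambda)$, and by (\ref{slope}) we have $\partial_t\ln{\cal G}=\frac{\beta_0}2(1+L\eta)$. Eliminating $\bar N$ from (\ref{jensen}) we arrive at our second bound: {\it for every input satisfying (\ref{hyp}), at every point with $Q^2>Q_0^2$ and ${\cal S}>0$,}
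\begin{equation}
\lambda\left[\frac{\beta_0}2(1+L\eta)+a+\frac1t+2b\lambda\right]\ \ge\ \frac{c}{1+\rho(t)}\,.
\label{second}
\end{equation}
This is a counterpart, for the DGLAP equations, of the Li-Yau inequality for positive solutions of the heat equation \cite{liyau}.

At a turn over $\eta=\lambda=\lambda_*\ge0$, and (\ref{second}) is a quadratic inequality. With (\ref{height}) it becomes
\begin{equation}
\frac{d\ln{\cal S}_{max}}{d\ln W^2}\ \ge\ \lambda_{min}(Q_*^2)=\frac{\sqrt{B_1^2+4cB_2/(1+\rho)}-B_1}{2B_2}\,,
\label{turn}
\end{equation}
where $B_1=\beta_0/2+a+1/t$ and $B_2=\beta_0L/2+2b$ are evaluated at $Q_*^2$. Thus {\it a turn over produced by the linear evolution of such an input must rise with the energy at least at the rate $\lambda_{min}$, which is the same function for all nuclei.} Its values are given in table \ref{tab2} for $n_f=3$, $\Lambda=0.2\,GeV$ and $Q_0^2=1\,GeV^2$.

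The form of these bounds is optimal in the double logarithmic approximation, $\partial_t{\cal G}=6\,\theta*{\cal G}$. There the same steps give $\lambda\,{\cal G}\ge6\int_0^t{\cal G}\,dt_1$ and $\lambda\,(\partial_t\ln{\cal G}+1/t)\ge6$. For a flat input the solution is ${\cal G}=I_0(2\sqrt{6tY})$. It turns the first relation into an equality at all $Y>0$, and the second one as $Y\to0$. We do not claim that the constants $a$, $b$ and $c$ are optimal for the full kernels.

Some condition on the input is unavoidable. A narrow peak in the gluon distribution at $Y_1<Y$ gives ${\cal G}\propto p(Y-Y_1)$ at $t=0$, and hence $\lambda<0$ at small $t$. The shape of the input at large $x$, however, matters little. Suppose that $G(x,Q_0^2)$ is monotonic only for $x<x_0$, and let $G_2$ be its part at $x\ge x_0$, with $0\le G_2\le M$. This allows for antishadowing or a valence-like peak. Every term of (\ref{dyson}) with $N\ge1$ ends with one of the non-decreasing kernels $J_{gg}$ or $k_{gq}$, and so still belongs to ${\cal C}$. The only exception is ${\cal E}=\epsilon\,e^{tD_g}p*G_2\ge0$. The difference ${\cal G}-{\cal E}$ satisfies (\ref{duhamel}) with the additional non-decreasing source $J_{gg}*{\cal E}$, and both bounds hold exactly for it. From $p\le z$, $|p'|\le3z$, Eq. (\ref{jump}) and $b<a$ we obtain
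\begin{equation}
{\cal E}\le\epsilon M\frac{x}{x_0}\,,\qquad|{\cal E}'|\le4\epsilon M\frac{x}{x_0}\,,\qquad|\partial_t{\cal E}|\le(a+4b)\,\epsilon M\frac{x}{x_0}\,.
\end{equation}
The correction is therefore suppressed by a full power of $x$.

We now compare the bounds with the GM slope \cite{gdg},
\begin{equation}
{\cal S}_{GM}=\frac{\epsilon R_A^2Q^2}{2\pi^2}\,E(\kappa)\,,\qquad E(\kappa)=\int_0^\kappa\frac{ds}s\,(1-e^{-s})=\gamma_E+\ln\kappa+E_1(\kappa)\,,
\label{gmslope}
\end{equation}
where $R_A$ is the nuclear radius and $\kappa=2\pi\alpha_sA\,xg_N(x,Q^2)/(3R_A^2Q^2)$. At small $\kappa$ this expression reduces to the gluon term of the linear slope and has no quark term, so we identify it with ${\cal S}$. Let $\phi(\kappa)=d\ln E/d\ln\kappa$. We have
\begin{equation}
\frac1{\phi(\kappa)}=\int_0^1\frac{ds}s\,\frac{1-e^{-\kappa s}}{1-e^{-\kappa}}\,,
\end{equation}
and the integrand increases with $\kappa$. Hence $\phi$ decreases from $1$ to $0$. If $\lambda_N$ and $\eta_N$ are the exponents of $\alpha_sxg_N$ with respect to $1/x$ and $Q^2$, then
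\begin{equation}
\lambda=\phi\,\lambda_N\,,\qquad\eta=1-\phi\,(1-\eta_N)\,.
\end{equation}
When the thickness $A/R_A^2$ grows at fixed $x$ and $Q^2$, $\phi$ tends to zero, and so does the left-hand side of (\ref{second}). Consequently, {\it whatever the nucleon gluon distribution, the GM slope violates (\ref{second}) at sufficiently large density.}

This limit is approached only logarithmically, but with geometric scaling the violation sets in much earlier. We take $\kappa=Q_s^2(x,A)/Q^2$ with $Q_s^2\propto x^{-\lambda_s}$, for which the fits \cite{fits} give $\lambda_s$ between $0.22$ and $0.29$. Then $\lambda=\lambda_s\phi$ and $\eta=1-\phi$. The turn over occurs at $\phi(\kappa_*)=1/(1+\lambda_s)$, where
\begin{equation}
\lambda_*=\frac{\lambda_s}{1+\lambda_s}\,.
\label{scaling}
\end{equation}
This relation holds for any slope of the form $Q^2f(Q_s^2/Q^2)$. By table \ref{tab2}, it contradicts (\ref{turn}) at $Q_*^2=5$, $6.5$ and $10\,GeV^2$ if $\lambda_s\le0.24$.

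The first bound reaches further. For all $0<\lambda_s\le0.3$ we have $\lambda_*\le3/13=0.231$, and $\kappa_*<1.15$ because $\phi(1.15)=0.7691<1/1.3$. We apply (\ref{first}) at the turn over and write $n=e^{L-L_1}\ge1$. Since $\phi$ decreases, $\lambda(L_1)\le\lambda_*$, and the ratio ${\cal S}(L_1)/{\cal S}(L)=E(n\kappa_*)/[nE(\kappa_*)]$ decreases with $\kappa_*$. The integrand of (\ref{first}) is therefore at least
\begin{equation}
w(L_1)=\left(\frac{L_1}L\right)^{2a/\beta_0}\frac{E(1.15\,n)}{n\,E(1.15)}\left\{1-\frac6{13}\left[\left(\frac L{L_1}\right)^{2b/\beta_0}-1\right]\right\}.
\end{equation}
In the range of table \ref{tab2} the last factor is positive and concave in $L_1$. The logarithm of the first factor is concave, and so is that of the second, whose derivative is $1-\phi(1.15\,n)$. Hence $w$ lies above its exponential interpolation between any two points. Using $w_0=w(L_0)$, $w_1=w((L_0+L)/2)$ and $w(L)=1$, we find that the linear evolution would require
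\begin{equation}
\lambda_*\ \ge\ \lambda_{int}=\frac{c\,(L-L_0)}{\beta_0L}\left[\frac{1-w_1}{\ln(1/w_1)}+\frac{w_1-w_0}{\ln(w_1/w_0)}\right].
\label{lint}
\end{equation}
The values of this expression are listed in table \ref{tab2}. At $Q_*^2=5$ and $6.5\,GeV^2$, the positions predicted in \cite{gdg} for calcium and gold, they are $0.241$ and $0.247$. Both exceed $0.231$. Thus {\it for any $\lambda_s\le0.3$, no input satisfying (\ref{hyp}) at $1\,GeV^2$ reproduces, under leading order DGLAP evolution, the scaling GM slope with a turn over at these virtualities.}

These results have a simple origin. A gluon radiates softer gluons with an almost flat spectrum in $Y$. The gluons present at a given $x$ therefore feed all smaller values of $x$ and none of the larger ones, and the evolution converts density into steepness. The input decides where the growth with $Q^2$ balances the growth with $1/x$, which is why the position of the turn over is free. A monotonic input cannot cancel the steepness created afterwards. Saturation, in contrast, combines a large density with a weak dependence on $x$ over a whole range of $Q^2$.

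The scope of the test should be kept in mind. The bounds are proved at leading order with massless quarks, and they become weaker as $Q_0^2$ approaches $Q^2$. A violation excludes that evolution between $Q_0^2$ and $Q^2$ for all inputs satisfying (\ref{hyp}). To attribute it to saturation one must also control the higher order and charm mass corrections, which we have not done. This matters, because at $Q_*^2=5\,GeV^2$ the bound (\ref{lint}) exceeds (\ref{scaling}) by about $30\%$ for $\lambda_s=0.22$ but only by about $5\%$ for $\lambda_s=0.3$. Moreover, if $\kappa$ contains an evolving gluon distribution, as in \cite{gdg}, we have established the violation at large density but not at the turn over itself.

In conclusion, an $A$ dependent turn over of the $F_2^A$ slope is not by itself evidence of nonlinear dynamics, since at high energy a mild leading twist shadowing produces it. The inequalities (\ref{first}) and (\ref{second}) supply a criterion that does not depend on the form of the parton parameterizations. They can be checked for a single nucleus from $F_2^A$ alone, without a global fit. In its simplest form, Eq. (\ref{turn}), the test requires the position of the maximum and its height at two neighboring energies. This is a reason to measure the slope at several values of $W$ at the future $eA$ colliders.

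\newpage
\section*{Tables}

\begin{table}[h]
\begin{center}
\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & $Q_*^2\,(GeV^2)$, Ref. \cite{gdg} & $\omega$ & $\gamma_+(\omega)$ & $Q_*^2\,(GeV^2)$, Eq. (\ref{position})\\
\hline
$A=1$ & 1.1 & 0.379 & 10.15 & 1.1\\
\hline
$A=40$ & 5.0 & 0.341 & 11.93 & 5.1\\
\hline
$A=197$ & 6.5 & 0.336 & 12.20 & 6.5\\
\hline\hline
\end{tabular}
\end{center}
\caption{Input exponents for which the linear evolution gives, in the high energy limit, the turn over positions of the GM approach ($n_f=3$, $\Lambda=0.2\,GeV$).}
\label{tab1}
\end{table}

\begin{table}[h]
\begin{center}
\begin{tabular}{||c|c|c|c||c|c|c||}
\hline\hline
$Q_*^2\,(GeV^2)$ & $t$ & $\rho$ & $\lambda_{min}$ & $w_0$ & $w_1$ & $\lambda_{int}$\\
\hline
3 & 0.0653 & 0.021 & 0.180 & 0.468 & 0.720 & 0.214\\
\hline
5 & 0.0901 & 0.041 & 0.199 & 0.308 & 0.616 & 0.241\\
\hline
6.5 & 0.1019 & 0.053 & 0.204 & 0.245 & 0.568 & 0.247\\
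\hline
10 & 0.1199 & 0.074 & 0.208 & 0.166 & 0.494 & 0.248\\
\hline\hline
\end{tabular}
\end{center}
\caption{Lower bounds on $d\ln{\cal S}_{max}/d\ln W^2$ from the closed expressions (\ref{turn}) and (\ref{lint}), rounded down ($n_f=3$, $\Lambda=0.2\,GeV$, $Q_0^2=1\,GeV^2$). The bound $\lambda_{min}$ holds for any shape of the slope. The bound $\lambda_{int}$ refers to the scaling GM shape with $\lambda_s\le0.3$, whose actual exponent is at most $0.231$.}
\label{tab2}
\end{table}

\newpage
\end{document}
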